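# The complexity of fare evasion and risk-averse shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fare evader seeks a path minimizing travel cost plus expected fine. A risk-averse traveller minimizes mean plus standard deviation, or maximizes the probability of arriving on time. These problems can be solved in time n^{O(log n)}, so they are unlikely to be NP-hard. Whether they can be solved in polynomial time has been open.

We show that they cannot unless FPT = W[1] = W[2] = … = W[SAT], even on square grids. The exponent log n is optimal unless formula satisfiability has subexponential algorithms. Both results follow from a reduction showing that a routing instance with n vertices can simulate a search over Θ(log² n) Boolean variables. For mean–risk routing with O(log² n)-bit data we also prove the converse. Finally, we classify smooth increasing objectives of two additive criteria as polynomial, quasi-polynomial or NP-hard, according to the curvature of their level curves.

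## 1. Introduction

Let G be a simple digraph with n vertices and terminals s ≠ t. Each arc has a positive rational weight vector w_e with d+1 coordinates, and w(P) = Σ_{e∈P} w_e. The problem PATH(f) asks for an s–t path minimizing f(w(P)). We write |I| for the input length, and log denotes the base-2 logarithm.

Four well-studied problems have this form with d = 1.

1. **Fare evasion.** This is the non-adaptive follower's problem of Correa, Harks, Kreuzen and Matuschke [4]. Given integer costs c_e, rational inspection probabilities p_e and a fine F, minimize c(P) + F(1 − ∏_{e∈P}(1−p_e)). The second weight, −ln(1−p_e), is given implicitly.
2. **Mean–risk routing** [12]. Given means μ_e and variances v_e, minimize μ(P) + √v(P).
3. **On-time arrival** [13]. Travel times are independent Gaussians, and some path has mean below a deadline D. Maximize the probability of meeting the deadline, that is, minimize (μ(P) − D)/√v(P).
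4. **Minimum-product path** [7, 9]. Minimize the product of two additive costs.

### Previous work

In each case an optimal path is a vertex of a two-dimensional projection of the path polytope. Gusfield [8] showed that there are n^{O(log n)} relevant vertices. Enumerating them, as Nikolova, Kelner, Brand and Mitzenmacher did in 2006 [13], gives the best known exact algorithms. Problems 1, 2 and 4 have fully polynomial approximation schemes [4, 7, 9, 12]. Correa et al. solve fare evasion in polynomial time on series-parallel graphs.

Carstensen [3] and Mulmuley and Shah [11] constructed instances with n^{Ω(log n)} such vertices. Gajjar and Radhakrishnan [6] did so for planar graphs. These results limit algorithms that enumerate the vertices, but they do not exclude other algorithms for a fixed, explicit objective. Nikolova and Stier-Moses [14] write of problems 2 and 3 that they "are unlikely to be NP-hard, yet polynomial algorithms have so far been elusive." To my knowledge, no superpolynomial lower bound under a standard complexity assumption was known for any of the four problems.

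### Results

Call f **d-curved** if it is C³ near a positive rational point u ∈ ℝ^{d+1} and there are vectors θ_0, …, θ_d such that, for 1 ≤ r, r′ ≤ d,

$$\nabla f(u)\cdot\theta_0=1,\qquad \nabla f(u)\cdot\theta_r=0,\qquad \theta_r^{\mathsf T}\,\nabla^2 f(u)\,\theta_{r'}=\begin{cases}-2&r=r',\\ 0&r\ne r'.\end{cases}\tag{1}$$

We also require that f(u) and the θ_r can be computed to ℓ bits in time poly(ℓ).

For d = 1, put

$$\kappa=f_{xx}f_y^2-2f_{xy}f_xf_y+f_{yy}f_x^2 .$$

If f_y(u) ≠ 0 and κ(u) < 0, then (1) holds with θ_0 = (0, 1/f_y) and θ_1 = √(−2/κ)·(f_y, −f_x). All four objectives are therefore 1-curved at u = (1,1):

| Problem | f(x,y) | κ(1,1) |
|---|---|---|
| Fare evasion, F = 1 | x + 1 − e^{−y} | −1/e |
| Mean–risk | x + √y | −1/4 |
| On-time arrival, D = 2 | (x−2)/√y | −1/4 |
| Product | xy | −2 |

A **switching network** is an acyclic multigraph with terminals s, t and an integer budget K ≥ 0. Each arc has a nonnegative integer cost and a label. A label is either "true" or a literal over Boolean variables y_1, …, y_N. The network is *feasible* if some assignment satisfies all labels on some s–t path of cost at most K. Its size S is its number of vertices and arcs.

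With zero costs, feasibility is satisfiability of a nondeterministic branching program. A formula over ∧, ∨, ¬ gives a series-parallel network of linear size: push negations to the leaves, and use series composition for ∧ and parallel composition for ∨.

The **square grid** Γ_M has vertex set {0,…,M}², arcs pointing north and east, and terminals (0,0) and (M,M).

**Theorem 1 (main theorem).** *Fix a d-curved f. Take a switching network of size S with N ≥ 1 variables, whose costs and budget have at most β bits. In time poly(S,β)·2^{O(√N)} one can compute an acyclic instance of PATH(f) and a number δ > 0 with the following properties.*

- *The graph has O(S⁴·2^{4√(N/d)}) vertices. It is a square grid if the network is series-parallel.*
- *All numbers, including δ, are dyadic rationals with O(N + log S + β) bits.*
- *The optimum is at most f(u) + δ²/4 if the network is feasible, and at least f(u) + 3δ²/4 otherwise.*

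*The same holds for fare evasion in its own input format, up to scaling the objective.*

**Corollary 2.** *Let Π be one of the four problems, or PATH(f) for any 1-curved f.*

**(a)** *If Π is solvable in polynomial time on square grids, then FPT = W[SAT]. In particular FPT = W[i] for every i.*

**(b)** *If Π is solvable in time n^{o(log n)}·poly(|I|) on square grids, then satisfiability of formulas with N variables and size 2^{O(√N)} is decidable in time 2^{o(N)}.*

**(c)** *The threshold version of Π is hard for GC(log² n, NL) under polynomial-time many-one reductions. This is the class of problems with O(log² n)-bit witnesses that can be checked in nondeterministic logarithmic space [2].*

**(d)** *If problem 1, 2 or 4 has a (1+ε)-approximation scheme running in time (1/ε)^{o(1)}·poly(|I|), with a computable o(1) term, then FPT = W[SAT].*

**(e)** *If f is d-curved and PATH(f) is solvable in time n^{cd log n}·poly(|I|), then satisfiability of formulas of size 2^{o(√N)} is decidable in time 2^{(16c+o(1))N}.*

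By (b), the known n^{O(log n)} algorithms are optimal, up to the constant in the exponent, under either of two assumptions:

- satisfiability of polynomial-size formulas needs time 2^{Ω(N)};
- finding a clique of size log ν in a ν-vertex graph needs time ν^{Ω(log ν)}.

The Exponential Time Hypothesis for 3-SAT is not needed.

The class in (c) contains VC-dimension, tournament dominating set and logarithmic-size clique [15]. A polynomial algorithm for fare evasion would thus put all three in P. Part (d) shows that the polynomial dependence on 1/ε in the known approximation schemes is necessary. Part (e) matches the n^{O(d log n)} upper bound of Proposition 8.

The next theorem shows that switching networks capture the difficulty of mean–risk routing exactly, at the precision used in the reduction.

**Theorem 3.** *The following problems are equivalent under polynomial-time many-one reductions.*

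1. *Feasibility of switching networks with N, β ≤ log² S.*
2. *Deciding whether some path has μ(P) + √v(P) ≤ D, where all data are positive integers with at most log² n bits.*

Call f *effective* if, at rational points, its values can be compared in polynomial time, and f and its derivatives up to order two can be approximated in polynomial time.

**Theorem 4 (classification).** *Let f : (0,∞)² → ℝ be effective and C³, with f_x, f_y > 0.*

1. *If κ ≡ 0, then PATH(f) is solvable in polynomial time.*
2. *If κ ≤ 0 everywhere and κ < 0 somewhere, then PATH(f) is solvable in time n^{O(log n)}·poly(|I|), and Corollary 2(a)–(c) applies.*
3. *If κ > 0 somewhere, then PATH(f) is NP-hard.*

### Method

We construct a grid with 2^{O(k)} vertices and two weights a, b such that every path has b ≥ a². Exactly 2^{k²} paths attain equality, one for each assignment to k² variables. When copies of this grid are traversed in series, strict convexity of the parabola forces them all to choose the same assignment. A path can therefore consult a global assignment repeatedly, although a vertex stores only O(k) bits. Finally, every curved objective looks locally like b − a².

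The recursive layout and the running sum in the gadget descend from [3, 11]. The use of convex costs to obtain planarity is inspired by [6]. A single concave square with widely separated scales was used to prove NP-hardness over general polytopes in [10, 16].

## 2. The parabola gadget

**Lemma 5.** *Let k ≥ 1 and M = (2^k − 1)². In time 2^{O(k)} one can compute integer arc weights a, b on Γ_M, with O(k²) bits each, for which the following holds. There are s–t paths P_y, one for each y ∈ {0,1}^{k²}, such that:*

**(i)** *Every s–t path P has b(P) ≥ a(P)², with equality if and only if P = P_y for some y.*

**(ii)** *The numbers a(P_y) are distinct.*

**(iii)** *For each literal one can compute, in time 2^{O(k)}, a 0/1 arc weight whose sum along P_y is zero exactly when y satisfies the literal.*

**Proof.** Put q = 2^k − 1, so that M = q². Identify y with a vector x ∈ {0,…,q}^k by reading it in k blocks of k bits.

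*The schedule.* Let σ_0 be the empty word and let σ_j = σ_{j−1} j σ_{j−1}. For example, σ_3 = 1213121. The word σ = σ_k has length q. Let I_j be the set of positions carrying letter j, and let m_j = |I_j|.

Give the successive occurrences of each letter the signs +1, −1, +1, …, and write η_τ for the sign at position τ. We use two properties of σ.

- **(W1)** The word σ_j is a prefix of σ. It contains j once and each smaller letter an even number of times.
- **(W2)** Let τ ∈ I_j and i < j, and put τ^± = τ ± 2^{i−1}. Then positions τ⁻ through τ⁺ spell i σ_{i−1} j σ_{i−1} i.

The first is immediate from the recursion. For the second, each occurrence of j is the centre of a copy of σ_j, and σ_{j−1} begins and ends with σ_i.

*Readings.* Divide the first M steps of a path into q *phases* of q steps each. Phase τ belongs to the letter at position τ of σ. All arcs used in the last M steps have weight zero. An arc's position in the grid determines its phase and its rank in {1,…,q} within that phase.

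An arc of phase τ is *active* if it points north and η_τ = +1, or if it points east and η_τ = −1. For a path P define:

- the *reading* z_τ ∈ {0,…,q}, the number of active arcs of P in phase τ;
- g_τ, the sum of (2·rank − 1) over these arcs;
- the *register* h_τ = Σ_{τ′≤τ} η_{τ′} z_{τ′}, with h_0 = 0.

We have g_τ ≥ z_τ², with equality exactly when the active arcs come first in the phase. Also |h_τ| ≤ M.

If a phase has ℓ north steps, it adds ℓ to the register when its sign is positive and ℓ − q when its sign is negative. So h_τ is the height of P after phase τ, minus a number that does not depend on P. In particular, h_τ is determined by the vertex at the end of phase τ, and h_τ² can be charged to the arc entering that vertex. Thus each of z_τ, g_τ and h_τ² is a sum of fixed arc weights along P.

Call letter j *consistent* if all readings z_τ with τ ∈ I_j are equal. Define P_y to be the path with z_τ = x_j for all j and all τ ∈ I_j, in which the active arcs of every phase come first. This fixes its first M steps.

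To make the last M steps unique as well, we will add a correction to b at the end of the proof. Until then, we identify paths that agree on their first M steps.

*Products from squares.* For i < j and τ ∈ I_j, with τ^± as in (W2), define

$$C_{i,\tau}=\eta_\tau\eta_{\tau^+}\left(h_{\tau^+}^2-h_{\tau^+-1}^2+h_{\tau^-}^2-h_{\tau^--1}^2\right).$$

This is again a sum of arc weights, and |C_{i,τ}| ≤ 2M².

Suppose that letters 1, …, i are consistent, and let x_i be the common reading of letter i. We claim that

$$C_{i,\tau}=2x_i z_\tau .\tag{2}$$

By (W2), τ⁻ and τ⁺ are consecutive occurrences of i, so their signs are opposite. Between them, each letter smaller than i occurs an even number of times, with alternating signs and equal readings. These contributions to the register cancel. Writing h = h_{τ⁻}, X = η_{τ⁺}x_i and Y = η_τ z_τ, we get

$$h_{\tau^--1}=h+X,\qquad h_{\tau^+-1}=h+Y,\qquad h_{\tau^+}=h+X+Y.$$

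Now (2) follows from (h+X+Y)² − (h+Y)² + h² − (h+X)² = 2XY. Note that (2) assumes nothing about letters larger than i.

*The weights.* Put R = 4k²M⁴, ρ_j = R^{k−j} and Z_j = Σ_{τ∈I_j} z_τ. Define

$$a(P)=\sum_j\rho_jZ_j,\qquad b_0(P)=\sum_j\rho_j^2\,m_j\sum_{\tau\in I_j}g_\tau+\sum_{i<j}\rho_i\rho_j\,m_i\sum_{\tau\in I_j}C_{i,\tau}.$$

Both are sums of integer arc weights of magnitude 2^{O(k²)}, computable in time 2^{O(k)}. Expanding a(P)² gives

$$b_0(P)-a(P)^2=\sum_j\rho_j^2V_j+\sum_{i<j}\rho_i\rho_jE_{ij},\tag{3}$$

where

$$V_j=m_j\sum_{\tau\in I_j}g_\tau-Z_j^2=m_j\sum_{\tau\in I_j}(g_\tau-z_\tau^2)+\sum_{\substack{\tau<\tau'\\ \tau,\tau'\in I_j}}(z_\tau-z_{\tau'})^2,$$

$$E_{ij}=m_i\sum_{\tau\in I_j}C_{i,\tau}-2Z_iZ_j .$$

Each V_j is a nonnegative integer. It vanishes exactly when j is consistent and the active arcs come first in all phases of j. Since m_j, Z_j ≤ M, we always have |E_{ij}| ≤ 4M⁴. If V_1 = … = V_i = 0, then Z_i = m_i x_i, and (2) gives E_{ij} = 0 for every j > i.

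If all V_j vanish, then P agrees with some P_y on its first M steps, and (3) is zero. Otherwise let ℓ be the least index with V_ℓ ≥ 1. All E_{ij} with i < ℓ vanish. For ℓ ≤ i < j we have ρ_iρ_j ≤ ρ_ℓ²/R. Hence

$$b_0(P)-a(P)^2\ \ge\ \rho_\ell^2\left(1-\binom k2\frac{4M^4}{R}\right)\ >\ 0 .$$

*The last M steps.* Let P_y finish by going east to the boundary of the grid and then north. Obtain b from b_0 by giving weight 1 to each north arc among the last M steps that is not on the east boundary. The added weight is nonnegative, and it vanishes only for this way of finishing. This proves (i).

For (ii), note that a(P_y) = Σ_j R^{k−j}m_jx_j with 0 ≤ m_jx_j < R. Its base-R digits determine x.

For (iii), property (W1) shows that h_{2^j−1} = x_j on P_y. If the literal concerns a bit of x_j, consider the vertices at the end of phase 2^j − 1 whose register value lies in {0,…,q} and falsifies the literal. Give weight 1 to the arcs entering these vertices, and weight 0 to all others. ∎

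**Remark.** For λ = a(P_y), the path P_y is the unique minimizer of b − 2λa. A grid with n ≤ 16^k vertices therefore has at least 2^{k²} ≥ n^{(log n)/16} parametric shortest paths, using O(log² n)-bit weights. The constructions in [6, 11] use O(log³ n) bits. The order log² n is optimal, because distinct pieces have distinct integer slopes.

## 3. Simulating a switching network

**Lemma 6.** *Fix d. Given a network as in Theorem 1, one can compute, in the time stated there, an acyclic digraph with integer arc weights A_1, …, A_d, B. All its s–t paths have the same number of arcs. The network is feasible if and only if some s–t path P satisfies*

$$Q(P):=B(P)-\sum_{r=1}^d A_r(P)^2\le 0 .$$

*The graph and the weights satisfy the size, grid and bit-length claims of Theorem 1.*

**Proof.** We may assume that the network has an s–t path. Number its vertices topologically. Subdivide each arc (i,j) into j − i arcs, where one keeps the label and cost and the others have label "true" and cost zero. There are now O(S²) arcs, and all s–t paths have the same number T of arcs. Subdivision preserves being series-parallel.

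Let k = ⌈√(N/d)⌉. After adding unused variables, split the variables into d groups of k². Replace each network arc by d copies of the gadget in series, with the r-th copy representing group r.

An s–t path P of the new graph consists of a network path P̄ and gadget paths P_{ℓ,r}, for 1 ≤ ℓ ≤ T and 1 ≤ r ≤ d. For each network arc labelled by a literal, put the 0/1 weight of Lemma 5(iii) on the copy representing that literal's group. Let pen(P) ≥ 0 be the total of these weights along P. Define the additive weights

$$A'_r(P)=\sum_\ell a(P_{\ell,r}),\qquad B'(P)=T\sum_{\ell,r}b(P_{\ell,r})+\mathrm{pen}(P).$$

Then Δ(P) := B′(P) − Σ_r A′_r(P)² equals

$$T\sum_{\ell,r}\left(b(P_{\ell,r})-a(P_{\ell,r})^2\right)+\sum_r\sum_{\ell<\ell'}\left(a(P_{\ell,r})-a(P_{\ell',r})\right)^2+\mathrm{pen}(P).$$

All three terms are nonnegative integers. By Lemma 5(i), the first vanishes exactly when every gadget path encodes an assignment to its group. Given this, Lemma 5(ii) shows that the second vanishes exactly when all copies for each group encode the same assignment. Given both, the third vanishes exactly when the resulting assignment satisfies all labels on P̄.

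Thus a network path P̄ has a lift P with Δ(P) = 0 if and only if its labels are simultaneously satisfiable.

Now set

$$A_r=(K+1)A'_r,\qquad B(P)=(K+1)^2B'(P)+\mathrm{cost}(\bar P)-K.$$

The cost of a network arc is charged on the first step of its replacement, and −K is charged on the arcs leaving s. Then Q(P) = (K+1)²Δ(P) + cost(P̄) − K. This is at most zero exactly when Δ(P) = 0 and cost(P̄) ≤ K.

All paths have 2MdT arcs. There are O(S²·16^k) vertices, and the weights have O(N + log S + β) bits.

*Embedding in a grid.* Suppose that the network is series-parallel. We embed the new graph in a square grid recursively, with the terminals at the south-west and north-east corners. Let two parts be embedded in squares of sides M_1 and M_2.

- For series composition, place the squares along the diagonal so that they share a corner.
- For parallel composition, use a square of side M_1 + M_2 + 1. Place one part in its north-west corner and the other in its south-east corner. These squares are disjoint. Join their terminals to the new terminals by zero-weight paths along the boundary.

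The final side length is O(S²·4^k). Let U be the sum of the absolute values of all weights assigned so far. Give every unused grid arc the weights A_r = 0 and B = dU² + U + 1. Any path using such an arc has Q ≥ 1. The remaining paths correspond to the paths before the embedding and have the same weights. ∎

## 4. From the parabola to any curved objective

**Lemma 7.** *Fix a d-curved f. There is a constant C with the following property. Let A_1, …, A_d, B be integer arc weights on a digraph whose s–t paths all have m arcs. Put*

$$W=m\cdot\max_{e,r}\{1,|A_{r,e}|,|B_e|\},$$

*and let 0 < δ ≤ 1/(CW³). Let each w_e be any real vector within distance δ³/m of*

$$w_e^*=\frac um+\delta\sum_{r=1}^dA_{r,e}\theta_r+\delta^2B_e\theta_0 .$$

*Then each coordinate of w_e is within a factor 1 ± 1/(3m) of the corresponding coordinate of u/m, and so is positive. Moreover, every s–t path satisfies*

$$\left|f(w(P))-f(u)-\delta^2Q(P)\right|\le\delta^2/4 .\tag{4}$$

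**Proof.** Implied constants depend only on f, u and the θ_r. Since W ≥ m, we have ‖w_e − u/m‖ = O(δW/m) = O(1/(Cm³)). This gives the first claim for large C.

For an s–t path P, put ζ = w(P) − u. Then

$$\zeta=\delta\sum_rA_r(P)\theta_r+\delta^2B(P)\theta_0+O(\delta^3),\qquad \|\zeta\|=O(\delta W).$$

By (1),

$$\nabla f(u)\cdot\zeta=\delta^2B(P)+O(\delta^3),\qquad \tfrac12\zeta^{\mathsf T}\nabla^2f(u)\,\zeta=-\delta^2\sum_rA_r(P)^2+O(\delta^3W^2).$$

For large C, the point u + ζ lies in a fixed ball around u on which the third derivatives of f are bounded. The Taylor remainder is then O(δ³W³). The total error is O(δ²/C), which is at most δ²/4 for large C. ∎

**Proof of Theorem 1.** Apply Lemma 6 and then Lemma 7, taking δ to be the largest admissible power of two. Round each w*_e to a dyadic vector within the allowed distance. This needs O(log W) = O(N + log S + β) bits. Since Q is an integer, (4) gives the claimed gap.

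For fare evasion, round the first coordinate of w*_e to obtain c_e. Choose a dyadic p_e ∈ (0,1) such that −ln(1−p_e) approximates the second coordinate within the allowed error. That coordinate is at most 2, so O(log W) bits suffice. Then

$$c(P)+1-\prod_{e\in P}(1-p_e)=f(w(P)).$$

Multiplying all costs and the fine F = 1 by a common power of two makes them integers. ∎

An algorithm that only outputs a path also decides feasibility. By (4), a path whose value exceeds the optimum by less than δ²/2 has Q(P) ≤ 0 if and only if the network is feasible. We can evaluate Q exactly.

**Three extensions.**

- *Undirected grids.* A non-monotone s–t path has at least m+2 edges. By the first claim of Lemma 7, it is larger in every coordinate than every monotone path, and hence worse for each of the four objectives. So Corollary 2(a) and (b) hold for these objectives on undirected grids too.
- *Assignments.* Split each internal vertex of an acyclic digraph into an in-copy and an out-copy, joined by an edge with A_r = B = 0. Perfect matchings of the resulting bipartite graph correspond to s–t paths. Lemma 7 uses only that all feasible sets have the same size. So the hardness results also hold for minimizing f over perfect matchings of a bipartite graph.
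- *The operator's revenue.* In the flexible-fare model of [4], the revenue from a passenger is the evader's optimum minus the shortest-path distance. With non-adaptive passengers, even evaluating a given inspection strategy exactly is therefore hard.

## 5. Consequences and the converse

**Proof of Corollary 2.**

(a) The defining complete problem for W[SAT] asks whether a formula of size S has a satisfying assignment with exactly ω true variables, where ω is the parameter [5]. We use the standard binary encoding of such assignments [1].

Let the formula have ν ≤ S variables, and assume ω ≤ ν. Introduce ω indices of ⌈log ν⌉ bits each. Replace variable i by a formula saying that some index equals i. Add conditions saying that the indices are distinct and in range. The new formula has size poly(S) and N = ω⌈log ν⌉ variables.

Since √N ≤ ω + ⌈log ν⌉, Theorem 1 produces a grid instance in time 2^{O(ω)}·poly(S). A polynomial algorithm for Π then gives a fixed-parameter algorithm.

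(b) For formulas of size 2^{O(√N)}, the instance has size 2^{O(√N)}. Hence n^{o(log n)}·poly(|I|) = 2^{o(N)}. For the clique assumption stated after the corollary, note that a clique of size ⌊log ν⌋ is described by a formula with Θ(log² ν) variables and size poly(ν).

(c) Fix an input and equip the verifier with a step counter. Its configuration graph is acyclic and has polynomial size. Label each transition by the literal of the witness that it requires. This gives a zero-cost switching network with O(log² n) variables, on which the reduction of Theorem 1 runs in polynomial time. Use a rational threshold within δ²/8 of f(u) + δ²/2.

(d) Use the instances from (a). For a sufficiently large constant C′, a (1+ε)-approximation with ε = S^{−C′ω} has additive error below δ²/2. Once S exceeds a computable function of ω, the factor (1/ε)^{o(1)} is at most S. Smaller instances are solved by brute force. This is a fixed-parameter algorithm.

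(e) Here log n ≤ (4+o(1))√(N/d), so cd·log² n ≤ (16c+o(1))N. ∎

As an example for (e), the product of d+1 costs is d-curved at u = (1,…,1). Its gradient there is the all-ones vector, and its Hessian acts as minus the identity on the orthogonal complement of that vector.

**Proof of Theorem 3.** Polynomial padding with isolated vertices turns a bound O(log²) into log², so constant factors do not matter.

To reduce the first problem to the second, apply Theorem 1 to f = x + √y with threshold 2 + δ²/2. To obtain integers, multiply the means and the threshold by a suitable 2^ℓ and the variances by 4^ℓ.

For the converse, let N be the bit length of D and put Λ = 2^N − 1. For positive integers μ and v,

$$\mu+\sqrt v\le D\iff v\le2\lambda(D-\mu)-\lambda^2\ \text{ for some }\lambda\in\{0,\dots,\Lambda\}.$$

For the forward direction take λ = D − μ. For the backward direction, v > 0 forces D > μ, and the right-hand side is at most (D−μ)². The inequality on the right can be rewritten as

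$$v+2\lambda\mu+\lambda^2+2D(\Lambda-\lambda)\le2D\Lambda .\tag{5}$$

Write λ = Σ_i 2^{i−1}y_i, so that Λ − λ = Σ_i 2^{i−1}(1−y_i). Then each v_e + 2λμ_e, and also λ² + 2D(Λ−λ), is a nonnegative integer combination of products of at most two literals.

A term c·ℓℓ′, with literals ℓ and ℓ′, is realized by three parallel arcs. Two have cost zero and labels ¬ℓ and ¬ℓ′. The third has cost c and label "true". Under any assignment, the cheapest usable arc costs exactly c·ℓℓ′. Terms with fewer literals are handled in the same way, and sums are realized by series composition.

Make the input graph acyclic by expanding it into n time layers, with free waiting at t. This does not change the answer, since every s–t walk contains a path with no larger mean or variance. Replace each copy of arc e by the network for v_e + 2λμ_e. Append the network for λ² + 2D(Λ−λ), and set K = 2DΛ.

By (5), this network is feasible exactly when the routing instance is a yes-instance. It has polynomial size and O(log² n)-bit costs. ∎

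## 6. Upper bounds and the classification

The next proposition combines Gusfield's doubling argument [8] with hyperplane arrangements. We include it for completeness and claim no novelty for it. Recall that f is *quasi-concave* if its superlevel sets are convex.

**Proposition 8.** *Let f be nondecreasing and quasi-concave on (0,∞)^{d+1}, with values at rational points comparable in polynomial time. Then PATH(f) is solvable in time n^{O(d log n)}·poly(|I|).*

**Proof.** Consider the d-dimensional simplex of positive vectors λ with coordinate sum 1, and give arc e the length λ·w_e.

In round i we maintain a partition of the simplex into convex polyhedral cells. For each cell and each ordered pair of vertices, we store a walk that is shortest throughout the cell among walks with at most 2^i arcs, if such a walk exists. Round 0 needs only one cell.

In the next round, each pair has at most n candidate walks, one for each midpoint. Within a cell, all comparisons between candidates are determined by at most n⁴ hyperplanes. These cut the cell into at most (2n⁴+1)^d subcells, which can be listed by linear programming, adding one hyperplane at a time. After ⌈log n⌉ rounds we have a list of n^{O(d log n)} paths that contains a shortest s–t path for every λ.

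Each vertex of the polyhedron conv{w(P)} + ℝ_{≥0}^{d+1} is the unique minimizer of some positive λ, so it is represented in the list. Every w(P) dominates a convex combination of these vertices. By monotonicity and quasi-concavity, one of them is optimal. ∎

This covers all four problems. For on-time arrival use the function min{0, (x−D)/√y}. For fare evasion, distinct objective values differ by at least 2^{−poly(|I|)}. Replace (c_e, −ln(1−p_e)) by positive rationals of polynomial length that change every path's value by less than a third of this gap, using a large number when p_e = 1. Then list the candidates and evaluate their original objective values exactly.

Consequently, none of the four problems is NP-hard unless NP ⊆ DTIME(n^{O(log n)}).

**Proof of Theorem 4.** Since f_x, f_y > 0, the intermediate value and implicit function theorems show that each nonempty level set {f = c} is the graph of a function φ_c on an open interval. Implicit differentiation gives φ_c″ = −κ/f_y³.

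Suppose that κ ≤ 0 everywhere, so that every φ_c is convex. Then f is quasi-concave. Otherwise some point z of a segment has f(z) < c while both endpoints have value above c. The segment then meets the level set {f = c} on both sides of z. Convexity of φ_c puts z on or above its graph, so f(z) ≥ c, a contradiction.

*Case 2.* Proposition 8 gives the upper bound. By continuity, κ < 0 at some rational point, so f is 1-curved.

*Case 3.* Choose a rational point u with κ(u) > 0, and put θ_1 = √(2/κ)·(f_y, −f_x). Now (1) holds with +2 in place of −2, and the proof of Lemma 7 gives (4) with Q = B + A_1².

Given a PARTITION instance n_1, …, n_ℓ, take a chain of ℓ stages, each consisting of two parallel routes of two arcs. Give the routes of stage i the A_1-weights +n_i and −n_i, and set B = 0. Some path has Q ≤ 0 exactly when the instance has a partition. All numbers have polynomial length, so PATH(f) is NP-hard.

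*Case 1.* Each φ_c is affine. Its graph is both open and closed in the intersection of its line with the positive quadrant, so it is that whole intersection. Hence f is constant or strictly monotone on every segment.

Let ψ(ξ) be the minimum second weight of a unit s–t flow whose first weight is at most ξ. The function ψ is convex and is computed by linear programming. Put g(ξ) = f(ξ, ψ(ξ)).

If a path P has first weight ξ, then g(ξ) ≤ f(w(P)). Conversely, decompose the flow defining ψ(ξ) into paths and cycles. By monotonicity and quasi-concavity, one of these paths has value at most g(ξ).

Let L be the least common denominator of the weights. It therefore suffices to minimize g over the multiples of 1/L between the shortest-path distance in the first weight and the sum of all first weights. There are 2^{poly(|I|)} such points.

For ξ_1 < ξ_2 < ξ_3, the point (ξ_2, ψ(ξ_2)) lies on or below the chord joining the other two points of the graph of ψ. Hence

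$$g(\xi_1)\ne g(\xi_3)\ \Longrightarrow\ g(\xi_2)<\max\{g(\xi_1),g(\xi_3)\}.$$

Take consecutive points ξ < ξ′. If g(ξ) ≤ g(ξ′), no point to the right of ξ has value below g(ξ). If g(ξ′) ≤ g(ξ), no point to the left of ξ′ has value below g(ξ′). Binary search thus finds the minimum in polynomial time. ∎
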